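\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Robust Voting with Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call a voting rule robust if there is no distribution of preferences under which a fixed alternative Pareto dominates it, where each individual asks which of the two is more likely to give the better outcome. With three or more alternatives, this requirement characterizes weighted maximal lotteries, apart from rules under which one individual can be overruled only by all the others. No anonymity, neutrality, independence, or consistency axiom is imposed. The weights are unique, and the characterization is stable uniformly in the numbers of individuals and alternatives. We also study the role of correlation. With two alternatives, independent preferences suffice to single out weighted majority rules. With more alternatives and a large electorate, there is a deterministic Condorcet-consistent rule that every individual weakly prefers to every fixed alternative whenever preferences are conditionally i.i.d.
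\end{abstract}

\section{Introduction}

A group must adopt a voting rule for issues that have not yet arisen. Each issue offers several alternatives, and the joint distribution of the members' future rankings is unknown. One option is always available: the group can dispense with voting and take the same decision every time.

Suppose that, under some distribution, every member is more likely to prefer a particular fixed alternative to the outcome of the vote than the reverse. Then the whole group would rather discard the ballots. A planner who cannot exclude any distribution will want a rule that is never in this position. Which rules qualify?

For two alternatives, Nakada, Nitzan, and Ui (2025) answer a closely related question. They compare a deterministic rule with its inverse, and find that only weighted majority rules escape Pareto domination under every distribution. Their criterion has three limitations. The inverse of a rule is defined only for two alternatives. The criterion places little restriction on random rules, as they point out. It also depends on correlation, since every monotone and neutral deterministic rule satisfies it when preferences are independent (Remark \ref{rem:inverse}).

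This paper compares a rule with the fixed alternatives instead, and allows random rules and any number of alternatives. A rule is \emph{robust} if no fixed alternative Pareto dominates it under any distribution. A lottery is \emph{maximal} for given voting weights if, in expectation, no alternative defeats it by weighted majority. An individual is a \emph{chair} if the rule departs from her first choice only in favor of alternatives that everyone else prefers to it.

The main result, Proposition \ref{main}, states that with three or more alternatives a rule without a chair is robust if and only if it always selects a maximal lottery for one positive weight vector. The weights are unique. Thus, protection against the constant rules determines even how a rule must randomize in a majority cycle, and it implies ex ante efficiency among all rules. It follows that a deterministic robust rule has a chair, except when there are four individuals and three alternatives. A strict version of robustness is equivalent to dictatorship. We also prove an approximate characterization that is uniform in the size of the problem (Proposition \ref{stable}).

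The proof has two steps. The first is a standard duality argument, which gives a separate weight vector for each fixed alternative. The second shows that these vectors coincide. It rests on a rigidity property of majority cycles: if each of three alternatives is compared with the lottery by its own weights, then a lottery passing all three comparisons exists at every profile only if the weights agree or are degenerate.

We then turn to independent preferences. With two alternatives, any distribution under which everyone strictly prefers a fixed alternative can be replaced by a product distribution. Hence the case for weighted majority rules needs no correlation (Proposition \ref{indep}). With more alternatives, correlation matters. For every large electorate, we construct a deterministic rule that treats individuals symmetrically, selects Condorcet winners, and is weakly preferred by \emph{every} individual to every fixed alternative under \emph{every} mixture of i.i.d.\ distributions (Proposition \ref{iid}). This guarantee has no error term.

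Sections \ref{sec:rules} and \ref{sec:unc} set up the model. Section \ref{sec:main} states and proves the characterizations. Section \ref{sec:eff} treats efficiency, Section \ref{sec:ind} treats independent preferences, and Section \ref{sec:con} concludes.

\subsection{Related literature}

The evaluation of binary rules by responsiveness goes back to Rae (1969) and Taylor (1969). Fleurbaey (2008) extends their justification of majority rule to weighted majority rules, and Schmitz and Tr\"oger (2012) and Azrieli and Kim (2014) add cardinal utilities and incentive constraints. These papers take the distribution as known. We take the idea of requiring undominatedness under every distribution, and the duality argument of Lemma \ref{dual}, from Nakada, Nitzan, and Ui (2025). H\"aggstr\"om, Kalai, and Mossel (2006) and Neeman (2014) use similar dualities to characterize weighted majority and weighted plurality among neutral deterministic rules. They test a rule on distributions under which a given alternative wins, and allow arbitrary correlation. Proposition \ref{indep} shows that, after conditioning on the winner, product distributions suffice for such a test. Nakada and Yoshimura (2026) study a different, non-probabilistic notion of robustness for single-peaked preferences.

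Maximal lotteries are due to Kreweras (1965) and Fishburn (1984). Brandl, Brandt, and Seedig (2016) characterize them by consistency across electorates and agendas. Brandl and Brandt (2020) derive the underlying weighted social preference from Arrow's axioms, including independence of irrelevant alternatives. Like them, we let an individual compare lotteries by the probability that one beats the other. For such comparisons, Aziz, Brandl, and Brandt (2015) relate efficiency at a single profile to weighted welfare, with weights that depend on the profile. Our electorate and agenda are fixed, and common weights come from comparisons with constant rules alone. Khalaf et al.\ (2026) address a different problem, the maxmin choice of one lottery when majority margins are uncertain.

The construction in Proposition \ref{iid} extracts randomness from the order of i.i.d.\ ballots, an idea of von Neumann (1951) and Elias (1972). Walsh (2023) derandomizes mechanisms by asking for additional messages, which our rule does not use.

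\section{Voting rules}\label{sec:rules}

There are $n\geq 3$ individuals, $N=\{1,\ldots,n\}$, and a set $A$ of $m\geq 2$ alternatives. A profile $x$ assigns a strict ranking $\succ_i$ of $A$ to each individual, and $\mathcal X$ is the set of profiles. We write $abc$ for the ranking $a\succ b\succ c$. Let $s_i(x;b,a)$ equal $1$ if $b\succ_i a$, $-1$ if $a\succ_i b$, and $0$ if $a=b$.

A \emph{rule} is a mapping $\phi:\mathcal X\to\Delta(A)$, and $\phi_b(x)$ is the probability that it chooses $b$ at $x$. The lottery concentrated on $a$ is $\delta_a$. A rule is \emph{deterministic} if all its values are of this form, and \emph{dictatorial} if it always chooses the first choice of one fixed individual.

A \emph{weight vector} is an element $w$ of $\Delta(N)$. It is \emph{positive} if all its entries are. For any $d\in\mathbb R^N$ and $S\subseteq N$, put $d(S)=\sum_{i\in S}d_i$. The weighted majority margins of an alternative $b$ and of a lottery $\ell$ over $a$ are
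\[
M^w_x(b,a)=\sum_{i\in N}w_is_i(x;b,a),\qquad M^w_x(\ell,a)=\sum_{b\in A}\ell_bM^w_x(b,a).
\]
A lottery $\ell$ is \emph{$w$-maximal} at $x$ if $M^w_x(\ell,a)\geq 0$ for all $a$. Such a lottery exists by the minimax theorem, because $M^w_x$ is skew-symmetric. A \emph{weighted maximal lottery rule} (WMLR) is a rule for which there is one $w$ such that $\phi(x)$ is $w$-maximal at every $x$. When $m=2$, this is a weighted majority rule (WMR) with arbitrary tie-breaking.

A rule is \emph{equitable} if it is invariant under a group of permutations of $N$ that acts transitively (Bartholdi et al., 2021). Every anonymous rule is equitable.

\section{Voting under uncertainty}\label{sec:unc}

The profile is drawn from $p\in\Delta(\mathcal X)$, and voting is sincere. The \emph{responsiveness of $i$ against $a$} is the probability that $i$ prefers the outcome to $a$, plus half the probability that the outcome is $a$:
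\[
r_i(\phi,a,p)=\frac{1+E_p[g_i(x,a)]}{2},\qquad g_i(x,a)=\sum_{b\in A}\phi_b(x)s_i(x;b,a).
\]
We say that $i$ prefers $\phi$ to $a$ if this number exceeds one-half. When $m=2$, the quantity $E_p[g_i(x,a)]$ is the probability that $i$ gets her way under $\phi$ minus the same probability under the constant rule $a$. The comparison is then that of Rae (1969).

\begin{definition}\label{def}
Let $P\subseteq\Delta(\mathcal X)$. A rule $\phi$ is
\begin{enumerate}[(1)]
\item \emph{$P$-robust} if there are no $a\in A$ and $p\in P$ such that $r_i(\phi,a,p)\leq 1/2$ for all $i$, with strict inequality for some $i$;
\item \emph{weakly $P$-robust} if $\max_i r_i(\phi,a,p)\geq 1/2$ for all $a\in A$ and $p\in P$;
\item \emph{strictly $P$-robust} if $\max_i r_i(\phi,a,p)>1/2$ for all $a\in A$ and $p\in P$ such that the outcome differs from $a$ with positive probability.
\end{enumerate}
We omit $P$ when $P=\Delta(\mathcal X)$.\footnote{Conditions (2) and (3) are the counterparts of what Nakada, Nitzan, and Ui (2025) call weak robustness and robustness, respectively.}
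\end{definition}

\begin{example}
The rankings $abc,abc,bca,bca,cab$ are dealt at random to five individuals. With equal weights, the margins of $a$ over $b$, $b$ over $c$, and $c$ over $a$ are $1/5$, $3/5$, and $1/5$. If a rule resolves this cycle by the uniform lottery, everyone's responsiveness against $b$ is $13/30$. Under random dictatorship, everyone's responsiveness against $a$ is $12/25$. Neither rule is weakly robust. The maximal lottery here is $(3/5,1/5,1/5)$.
\end{example}

Call a weight vector $w^a$ a \emph{certificate against $a$} if
\begin{equation}\label{cert}
M^{w^a}_x(\phi(x),a)\geq 0\quad\text{for all }x\in\mathcal X.
\end{equation}

\begin{lemma}\label{dual}
A rule is weakly robust if and only if it has a certificate against each alternative. It is robust if and only if the certificates can be chosen positive. It is strictly robust if and only if they can be chosen so that \eqref{cert} is strict whenever $\phi(x)\neq\delta_a$.
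\end{lemma}

\begin{proof}
Fix $a$ and let $L$ be the matrix with entries $L_{ix}=g_i(x,a)$. Then \eqref{cert} reads $(w^a)^\top L\geq 0$. The first claim is the minimax theorem for $L$. The third is the minimax theorem for the columns with $\phi(x)\neq\delta_a$. The second follows from this form of Farkas' lemma: for any matrix $L$, either $w^\top L\geq0$ for some positive $w$, or $L\lambda\leq0$ and $L\lambda\neq0$ for some $\lambda\geq0$, but not both.
\end{proof}

A rule is a WMLR exactly when one vector is a certificate against all alternatives. Lemma \ref{dual} gives no relation among the $m$ certificates.

\section{Main results}\label{sec:main}

\subsection{Characterizations}

Individual $i$ is a \emph{chair} of $\phi$ if, at every profile, each alternative chosen with positive probability is either the first choice of $i$ or is preferred to that first choice by all other individuals. A coalition \emph{imposes} $a$ if $\phi(x)=\delta_a$ whenever all its members rank $a$ first.

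\begin{proposition}\label{main}
Let $m\geq 3$.
\begin{enumerate}[\em (1)]
\item A rule without a chair is robust if and only if it is a WMLR with a positive weight vector. That positive vector is unique.
\item A rule under which no two individuals impose an alternative is weakly robust if and only if it is a WMLR. Its weight vector is unique.
\item A rule is strictly robust if and only if it is dictatorial.
\end{enumerate}
\end{proposition}

The assumption in Part (1) cannot be dropped.

\begin{example}
Let $n=m=3$. Let $\phi$ select the first choice of individual $1$, except that
\[
\phi(abc,cab,bca)=\tfrac14\delta_a+\tfrac34\delta_c,\qquad
\phi(bac,acb,cba)=\tfrac14\delta_b+\tfrac34\delta_c.
\]
At the first of these profiles, the margins of the lottery over $a$ and $c$ are both nonnegative if and only if $w_1=1/2$. Its margin over $b$ is then $(w_2-3w_3)/2$. The second profile gives the same conditions with $a,b$ and $w_2,w_3$ interchanged. Hence $w^b=(4,3,1)/8$ and $w^a=w^c=(4,1,3)/8$ are certificates, and $\phi$ is robust. A common certificate would satisfy $w_1=1/2$, $w_2\geq3w_3$, and $w_3\geq3w_2$, which is impossible.
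\end{example}

For equitable rules, Lemma \ref{dual} suffices and no side condition is needed.

\begin{corollary}\label{equitable}
An equitable rule is weakly robust if and only if it is a WMLR with equal weights, in which case it is robust. If $n$ is odd, there is exactly one such rule.
\end{corollary}

For deterministic rules, we obtain an impossibility.

\begin{corollary}\label{det}
If $m\geq3$ and $(n,m)\neq(4,3)$, every deterministic robust rule has a chair.
\end{corollary}

The excluded case arises because four equally weighted individuals cannot produce a strict majority cycle on three alternatives.

The characterization survives small violations of robustness. Say that $\phi$ is \emph{$\varepsilon$-robust} if $\max_i r_i(\phi,a,p)\geq(1-\varepsilon)/2$ for all $a$ and $p$. Say that a coalition \emph{secures} $a$ if $\phi_a(x)>1/2$ whenever all its members rank $a$ first.

\begin{proposition}\label{stable}
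For all $\rho,\eta\in(0,1)$ there is $\varepsilon>0$, independent of $n$ and of $m\geq3$, with the following property. If $\phi$ is $\varepsilon$-robust and no coalition of at most $\rho n+2$ individuals secures an alternative, then there is a weight vector $w$ such that $M^w_x(\phi(x),a)\geq-\eta$ for all $x$ and $a$.
\end{proposition}

The proof is in Appendix \ref{app:stable}.

\subsection{Proof of the characterizations}

We compare certificates three at a time. Profiles with a two-way contest show that they never disagree strictly on which coalitions win. Majority cycles then show that they give exactly the same weight to certain coalitions. Finally, these coalitions are numerous enough to determine each individual's weight.

We state the last step first. Given a weight vector $v$, call a coalition $T$ \emph{light} if $v(T)<1/2$ and \emph{tied} if $v(T)=1/2$. A \emph{light partition} is a partition of $N$ into three light coalitions.

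\begin{lemma}\label{span}
Let $v$ be a weight vector with $v_i<1/2$ for all $i$.
\begin{enumerate}[\em (1)]
\item A light partition exists unless four entries of $v$ equal $1/4$.
\item If $d\in\mathbb R^N$ satisfies $d(T)=0$ whenever $T$ is tied or is a part of a light partition, then $d=0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:span}.

Let $B=\{a,b,c\}$. Three weight vectors $w^a,w^b,w^c$ are \emph{compatible} if, for every profile $x$ of rankings of $B$, there is $\ell\in\Delta(B)$ such that
\begin{equation}\label{compat}
M^{w^t}_x(\ell,t)\geq0\quad\text{for each }t\in B.
\end{equation}
Certificates of a rule against three distinct alternatives are compatible. Indeed, extend $x$ by placing $A\setminus B$ below $B$ in every ranking, and apply the rule. Every alternative outside $B$ has margin $-1$ over each $t\in B$, so moving its probability to $a$ preserves \eqref{compat}.

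\begin{lemma}\label{rigid}
Let $w^a,w^b,w^c$ be compatible.
\begin{enumerate}[\em (1)]
\item No coalition has weight less than $1/2$ under one of these vectors and greater than $1/2$ under another.
\item Suppose that each vector has at least three positive entries, and that each individual has weight less than $1/2$ under at least one vector. Then $w^a=w^b=w^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part (1), suppose that $w^a(S)<1/2$. Give the ranking $bac$ to $S$ and $abc$ to everyone else. The inequality for $a$ is $\ell_b(2w^a(S)-1)-\ell_c\geq0$, so $\ell=\delta_a$. The inequality for $b$ then gives $w^b(S)\leq1/2$. The other pairs of vectors are symmetric.

For Part (2), define light and tied coalitions by $v=(w^a+w^b+w^c)/3$. By Part (1), a tied coalition has weight $1/2$ under all three vectors. Also, a coalition is light if and only if one vector gives it less than $1/2$, in which case all three give it at most $1/2$. In particular, $v_i<1/2$ for all $i$. By Lemma \ref{span}, it is enough to show that the three vectors agree on the parts of every light partition.

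Associate with a light partition $(T_1,T_2,T_3)$ the $3\times3$ matrix $Y$ with entries
\[
y_{tj}=1-2w^t(T_j),\qquad t\in B,\ j\in\{1,2,3\}.
\]
Its entries are nonnegative, each row sums to one, and no column is zero.

\emph{Step 1: a product identity.} Let $(j,k,l)$ be any ordering of $(1,2,3)$. Give the rankings $bca$, $cab$, and $abc$ to $T_j$, $T_k$, and $T_l$, respectively. Under $w^t$, the margins of $a$ over $b$, $b$ over $c$, and $c$ over $a$ are $y_{tj}$, $y_{tk}$, and $y_{tl}$. Thus \eqref{compat} becomes
\[
\ell_cy_{al}\geq\ell_by_{aj},\qquad \ell_ay_{bj}\geq\ell_cy_{bk},\qquad \ell_by_{ck}\geq\ell_ay_{cl}.
\]
We claim that $y_{al}y_{bj}y_{ck}\geq y_{aj}y_{bk}y_{cl}$. This is clear if the right side is zero. Otherwise $\ell_b>0$ implies $\ell_c>0$, which implies $\ell_a>0$, which implies $\ell_b>0$. So all three are positive, and the claim follows by multiplying the inequalities. Applied to $(j,k,l)$, $(l,j,k)$, and $(k,l,j)$, the claim gives a closed cycle of inequalities. Therefore
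\begin{equation}\label{prod}
y_{aj}y_{bk}y_{cl}=y_{al}y_{bj}y_{ck}=y_{ak}y_{bl}y_{cj}.
\end{equation}

\emph{Step 2: $Y$ has no zero entry.} Each entry of $Y$ occurs in \eqref{prod}, for every ordering. So if one entry is zero, all six products of the form $y_{aj}y_{bk}y_{cl}$ vanish. By the Frobenius--K\"onig theorem, $Y$ then has a zero submatrix whose numbers of rows and columns add up to four. Since no row or column is zero, this submatrix is $2\times2$. This reasoning applies to every light partition.

Suppose that $Y$ has such a submatrix. After relabeling, it lies in rows $b,c$ and columns $1,2$. Then $w^b(T_1)=w^b(T_2)=1/2$ and $w^b(T_3)=0$. As $w^b$ has at least three positive entries, one of $T_1$ and $T_2$, say $T_1$, contains an individual $i$ with $0<w^b_i<1/2$. Moving $i$ to $T_3$ gives another light partition. In its matrix $Y'$, row $b$ is $(2w^b_i,0,1-2w^b_i)$. The second column is unchanged, so $y'_{c2}=0$ and $y'_{a2}>0$. Because $Y'$ has a zero entry, it has a $2\times2$ zero submatrix. Row $b$ has only one zero, so this submatrix lies in rows $a,c$, and hence in columns $1,3$. Then row $c$ of $Y'$ is zero, a contradiction.

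\emph{Step 3: the rows of $Y$ are equal.} Put $\beta_j=y_{bj}/y_{aj}$ and $\gamma_j=y_{cj}/y_{aj}$. Dividing the first equality in \eqref{prod} by $y_{a1}y_{a2}y_{a3}$ gives $\beta_k\gamma_l=\beta_j\gamma_k$. Interchanging $j$ and $k$ gives $\beta_j\gamma_l=\beta_k\gamma_j$. The product of these equations yields $\gamma_l^2=\gamma_j\gamma_k$, so $\gamma_l^3=\gamma_1\gamma_2\gamma_3$ for each $l$. Hence the $\gamma_l$ are equal, and then so are the $\beta_l$. The rows of $Y$ are proportional and have the same sum, so they coincide.
\end{proof}

\begin{lemma}\label{dich}
Let $m\geq3$, and let $(w^a)_{a\in A}$ be positive certificates of $\phi$. Either they all equal one vector whose entries are less than $1/2$, or some individual has weight at least $1/2$ under all of them. In the latter case, that individual is a chair.
\end{lemma}

\begin{proof}
Suppose that $w^a_i\geq1/2>w^b_i$. Since $n\geq3$ and $w^a$ is positive, $w^a_j<1/2$ for all $j\neq i$. Lemma \ref{rigid}(2), applied to $a$, $b$, and any third alternative, gives $w^a=w^b$, a contradiction. So each individual has weight at least $1/2$ under all certificates or under none. If nobody is of the first kind, Lemma \ref{rigid}(2) shows that the certificates coincide.

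If $i$ is of the first kind, let $a$ be her first choice at $x$. For $b\neq a$, we have $M^{w^a}_x(b,a)\leq0$, and equality requires that all other individuals prefer $b$ to $a$. By \eqref{cert}, equality holds whenever $\phi_b(x)>0$. Thus $i$ is a chair.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The ``if'' statements in Parts (1) and (2) follow from Lemma \ref{dual}. For the converses, we show that every admissible family of certificates is constant. This also proves uniqueness, since two different vectors representing $\phi$ could serve as certificates against different alternatives.

In Part (1), every family of positive certificates is constant by Lemma \ref{dich}.

In Part (2), take any certificates. If $w^a_i\geq1/2$, then some pair $S$ containing $i$ has $w^a(S)>1/2$. When $S$ ranks $a$ first, every other alternative has a negative $w^a$-margin over $a$, so \eqref{cert} forces $\phi(x)=\delta_a$. This is excluded. Thus all entries of all certificates are less than $1/2$, and each certificate has at least three positive entries. Lemma \ref{rigid}(2) applies.

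In Part (3), a dictator prefers the outcome to $a$ whenever the two differ, so a dictatorial rule is strictly robust. Conversely, let $\phi$ be strictly robust. For each $a$, the strict certificates of Lemma \ref{dual} form a nonempty relatively open subset of $\Delta(N)$. We can therefore choose positive certificates that are not all equal and have no entry equal to $1/2$. By Lemma \ref{dich}, some individual has weight greater than $1/2$ under all of them. By \eqref{cert}, her first choice is always selected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equitable}]
The certificates against $a$ form a convex set that is invariant under the symmetries of $\phi$. If it is nonempty, averaging over a transitive group shows that it contains $(1/n,\ldots,1/n)$. The first claim now follows from Lemma \ref{dual}. For odd $n$, the off-diagonal entries of $nM^w_x$ with equal weights are odd integers. A symmetric zero-sum game with this property has a unique optimal strategy (Laffond, Laslier, and Le Breton, 1997). The resulting rule is anonymous.
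\end{proof}

\begin{proof}[Proof of Corollary \ref{det}]
By Lemma \ref{dich}, a robust rule without a chair is a WMLR for a positive $w$ with entries less than $1/2$. If $w$ has a light partition, put three alternatives on top in the cyclic pattern of Step 1 above. Otherwise, by Lemma \ref{span}, $n=4$ and the weights are equal. Then $m\geq4$, and we put the four cyclic shifts of $abcd$ on top. In both cases every alternative is strictly defeated by another, so no degenerate lottery is maximal.
\end{proof}

\section{Robustness vs.\ efficiency}\label{sec:eff}

Individual $i$ can compare $\phi$ with any other rule $\psi$ by the sign of
\[
G_i(\phi,\psi,p)=E_p\Big[\sum_{a,b\in A}\phi_b(x)\psi_a(x)s_i(x;b,a)\Big].
\]
Call $\phi$ \emph{efficient under $p$} if there is no $\psi$ with $G_i(\phi,\psi,p)\leq0$ for all $i$ and strict inequality for some $i$. Robustness involves only the $m$ constant rules, yet it is as strong as efficiency.

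\begin{corollary}
Let $m\geq3$, let $\phi$ have no chair, and let $p^\circ$ have full support. The following are equivalent:
\begin{enumerate}[\em (i)]
\item $\phi$ is robust;
\item $\phi$ is efficient under every $p$;
\item $\phi$ is efficient under $p^\circ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (i), $\phi$ is a WMLR with positive $w$, so $\sum_iw_iG_i(\phi,\psi,p)\geq0$ for all $\psi$ and $p$. This gives (ii), which implies (iii).

Assume (iii). Apply the form of Farkas' lemma used in Lemma \ref{dual} to the matrix $G_i(\phi,\psi,p^\circ)$, with columns indexed by the deterministic rules $\psi$. It gives a positive $w$ with $E_{p^\circ}[\min_aM^w_x(\phi(x),a)]\geq0$. By skew-symmetry, $\sum_a\phi_a(x)M^w_x(\phi(x),a)=0$, so the minimum is at most zero at each $x$. Since $p^\circ$ has full support, it is zero at each $x$. Thus $w$ is a certificate against every alternative, and (i) holds.
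\end{proof}

\section{Independent preferences}\label{sec:ind}

So far the distribution has been unrestricted. This section asks how much of the analysis depends on correlation among individuals.

\subsection{When independence suffices}

Let $\mathcal I$ be the set of product distributions on $\mathcal X$ with full support. For a set $P$ of distributions, define
\[
\kappa(\phi,P)=\inf\ \max_{i\in N}\ \Pr\nolimits_p(b\succ_ia\mid\text{the outcome is }b),
\]
where the infimum is over $b\neq a$ and over $p\in P$ under which $b$ has positive probability. If $\kappa(\phi,P)<1/2$, then under some $p\in P$ everyone would support replacing one outcome by another whenever it occurs.

\begin{proposition}\label{indep}
Every rule satisfies $\kappa(\phi,\mathcal I)=\kappa(\phi,\Delta(\mathcal X))$. Moreover:
\begin{enumerate}[\em (1)]
\item If $m=2$, then $\phi$ is weakly $\mathcal I$-robust if and only if it is weakly robust, and $\kappa(\phi,\mathcal I)>1/2$ if and only if $\phi$ is a WMR without ties.
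\item If $m\geq3$, then $\kappa(\phi,\mathcal I)>1/2$ if and only if $\phi$ is dictatorial.
\end{enumerate}
\end{proposition}

The equality comes from a standard property of the mean map of an exponential family (Barndorff-Nielsen, 1978), which we prove in the form needed.

\begin{proof}
Fix $b\neq a$ such that $\mathcal X_b=\{x:\phi_b(x)>0\}$ is nonempty. Put $\sigma(x)=(s_i(x;b,a))_{i\in N}$, and let $K$ be the convex hull of $\sigma(\mathcal X_b)$. As $p$ ranges over all distributions, the conditional mean of $\sigma$ given the outcome $b$ ranges over $K$. We show that the values attained on $\mathcal I$ are dense in $K$.

For $\theta\in\mathbb R^N$, let $p_\theta(x)$ be proportional to $e^{\theta\cdot\sigma(x)}$. This distribution belongs to $\mathcal I$, because $\sigma_i$ depends only on the ranking of $i$. The conditional mean under $p_\theta$ is $\nabla\Psi(\theta)$, where
\[
\Psi(\theta)=\log\sum_{x\in\mathcal X_b}\phi_b(x)e^{\theta\cdot\sigma(x)}.
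\]
Let $z\in K$. Since $\theta\cdot z\leq\max_{x\in\mathcal X_b}\theta\cdot\sigma(x)$, the function $\Psi(\theta)-\theta\cdot z$ is bounded below. Let $\theta^k$ minimize $\Psi(\theta)-\theta\cdot z+|\theta|^2/k$. Comparison with $\theta=0$ shows that $|\theta^k|^2/k$ is bounded. Hence $\nabla\Psi(\theta^k)-z=-2\theta^k/k$ tends to zero. This proves density, and the equality follows.

If $A=\{a,b\}$, then $E_p[g_i(x,a)]$ is the probability of $b$ times the conditional mean of $\sigma_i$. So weak $P$-robustness is equivalent to $\kappa(\phi,P)\geq1/2$, which proves the first claim of Part (1).

It remains to identify the rules with $\kappa>1/2$. A dictatorial rule has $\kappa=1$. For a WMR without ties, $\kappa$ is at least the smallest weight of a winning coalition, which exceeds $1/2$.

Conversely, suppose that $\kappa>1/2$. By the minimax theorem, for each $b\neq a$ there is a weight vector $w^{ba}$ such that $w^{ba}(\{i:b\succ_ia\})>1/2$ whenever $\phi_b(x)>0$. Let $\mathcal W_{ba}=\{S:w^{ba}(S)>1/2\}$. This family contains $N$ and never contains two complementary coalitions. In particular, an alternative that everyone ranks below another is never chosen. Profiles with $a$ and $b$ on top therefore show that, for every $S$,
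\begin{equation}\label{either}
S\in\mathcal W_{ba}\quad\text{or}\quad N\setminus S\in\mathcal W_{ab}.
\end{equation}
Applying \eqref{either} to both $S$ and $N\setminus S$, we find that one of these coalitions belongs to both families and the other to neither. If $m=2$, it follows that $\phi$ is the WMR with weights $w^{ba}$, and that there are no ties.

If $m\geq3$, say that $b$ beats $a$ when $\{i:b\succ_ia\}\in\mathcal W_{ba}$. This relation is complete and asymmetric, respects unanimity, and depends on each pair only through the rankings of that pair. Any alternative chosen with positive probability beats all others. The relation has no three-cycle, since moving the three alternatives to the top would leave nothing that could be chosen. It is therefore transitive, and Arrow's (1951) theorem provides a dictator. Her first choice is always selected.
\end{proof}

\begin{remark}\label{rem:inverse}
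Part (1) has no analogue for comparisons with the inverse rule. Let $f:\{-1,1\}^n\to\{-1,1\}$ be nondecreasing and odd, and let $p\in\mathcal I$. Individual $i$ prefers $f$ to $-f$ when
$E[fx_i]=\operatorname{Cov}(f,x_i)+E[f]E[x_i]>0$. All the covariances are nonnegative, and one is positive. If $E[f]\neq0$, then monotonicity and oddness imply that some $E[x_i]$ has the same sign as $E[f]$. So some individual always prefers $f$ to $-f$, whether or not $f$ is a WMR.
\end{remark}

\subsection{A deterministic rule for conditionally i.i.d.\ preferences}

By Corollary \ref{equitable}, no equitable deterministic rule is weakly robust once strict majority cycles can occur. This impossibility disappears in large electorates if rankings are i.i.d.\ given a common shock. A \emph{weak Condorcet winner} is an alternative to which no other is preferred by more than half of the individuals.

\begin{proposition}\label{iid}
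For every $m$ and all sufficiently large $n$, there is an equitable deterministic rule $\phi$ that selects a weak Condorcet winner whenever one exists and satisfies
\[
r_i(\phi,a,p)\geq1/2
\]
for every $i\in N$, every $a\in A$, and every mixture $p$ of i.i.d.\ distributions.
\end{proposition}

The rule uses the order of the ballots to imitate a maximal lottery. The rounding errors are paid for at profiles with a Condorcet winner, which outweigh them under every i.i.d.\ distribution.

\begin{proof}
Put $h=\lfloor n/2\rfloor+1$, and take $n$ so large that
\begin{equation}\label{large}
\binom nh\geq mn^2(n+1)^{m!}.
\end{equation}
Divide $\mathcal X$ into classes of profiles that differ only by a permutation of the individuals. There are at most $(n+1)^{m!}$ classes, and the equal-weight margins are constant on each.

On a class with a weak Condorcet winner, let $\phi$ choose one such winner throughout. On any other class $C$, fix an equal-weight maximal lottery $\ell$. Split $C$ into orbits under cyclic shifts of the individuals, each of size at most $n$. Lay the orbits end to end on $[0,|C|)$, with lengths equal to their sizes. Separately, cut $[0,|C|)$ into half-open intervals of lengths $|C|\ell_b$, $b\in A$. On each orbit, let $\phi$ choose the alternative whose interval contains the orbit's left endpoint. The number of profiles in $C$ with outcome $b$ differs from $|C|\ell_b$ by at most $n$. Since $\ell$ is maximal and $|\sum_is_i|\leq n$,
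\begin{equation}\label{round}
\sum_{x\in C}\sum_{i\in N}g_i(x,a)\geq-mn^2\quad\text{for all }a\in A.
\end{equation}
The rule is invariant under cyclic shifts, so it is equitable.

By linearity, it suffices to consider $p=\mu^n$ for a distribution $\mu$ on rankings. Fix $a$. Let $\tau$ be a most likely ranking among those that do not put $a$ first, and let $\tau'$ be a most likely ranking other than $\tau$. Put $\pi=\mu(\tau)^h\mu(\tau')^{n-h}$.

We claim that $p(x)\leq\pi$ if $x$ has no weak Condorcet winner. Suppose first that $\mu(\tau')\geq\mu(\tau)$. Since $a$ is defeated at $x$, at least $h$ individuals do not rank it first. Their rankings have probability at most $\mu(\tau)$, and every ranking has probability at most $\mu(\tau')$. Suppose instead that $\mu(\tau)>\mu(\tau')$. Fewer than $h$ individuals hold $\tau$ at $x$, because otherwise its first choice would be a Condorcet winner. Every other ranking has probability at most $\mu(\tau')$. The claim follows in both cases.

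Since $p$ is constant on classes, \eqref{round} shows that profiles without a weak Condorcet winner contribute at least $-\pi mn^2(n+1)^{m!}$ to $\sum_iE_p[g_i(x,a)]$. Every other profile makes a nonnegative contribution. Among these are the $\binom nh$ profiles with $h$ copies of $\tau$ and $n-h$ copies of $\tau'$. Each has probability $\pi$. At each of them, the rule selects the first choice of $\tau$, so $\sum_ig_i(x,a)\geq 2h-n\geq1$. By \eqref{large}, $\sum_iE_p[g_i(x,a)]\geq0$. The $n$ terms of this sum are equal, because $\phi$ and $p$ are invariant under cyclic shifts.
\end{proof}

\section{Conclusion}\label{sec:con}

Apart from rules with a chair, the rules that no fixed decision ever Pareto dominates are the maximal lottery rules with positive weights. These rules therefore play the role for many alternatives that weighted majority rules play for two. Correlation is not needed for the binary result, and randomization is not needed when preferences are conditionally i.i.d.\ and the electorate is large.

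The results assume sincere voting. They also use an ordinal comparison that agrees with Rae's for two alternatives but is not an expected-utility comparison for three or more. One question remains open. For $m\geq3$, we have not characterized the rules that are weakly robust under all independent but non-identical distributions, and we do not know whether an equitable deterministic rule can be among them when $n$ is large.

\appendix

\section{Proof of Lemma \ref{span}}\label{app:span}

For Part (1), order the individuals by decreasing weight. Put the first three in separate parts, and add each later individual $k$ to a currently lightest part. That part has weight at most $(1-v_k)/3$, and $v_k\leq1/4$. Its new weight is at most $(1+2v_k)/3\leq1/2$. Equality requires $v_k=1/4$, in which case four entries equal $1/4$.

We prove Part (2) by induction on $n$. If $n=3$, the singletons form a light partition. Let $n\geq4$, and let $i$ and $j$ be two individuals of smallest weight, with $v_j\leq v_i$. Then $v_i+v_j\leq2/n\leq1/2$. If $v_i+v_j=1/2$, then $n=4$ and every pair is tied, which forces $d=0$.

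Otherwise, merge $i$ and $j$ into one individual, adding their entries of $v$ and of $d$. The hypotheses hold for the merged vectors. By induction, $d_k=0$ for $k\neq i,j$, and $d_i+d_j=0$. It remains to find a coalition that contains $j$ but not $i$ and is either tied or a part of a light partition.

Suppose that the merged vector has a light partition. Write it as $(T_1,T_2,T_3)$, with $i,j\in T_1$ and $v(T_3)\leq v(T_2)$. Since $v(T_1)\geq2v_j$,
\[
v(T_3)+v_j\leq\frac{1-v(T_1)}2+v_j\leq\frac12.
\]
So either $T_3\cup\{j\}$ is tied, or $(T_1\setminus\{j\},T_2,T_3\cup\{j\})$ is a light partition.

If the merged vector has no light partition, four of its entries equal $1/4$ by Part (1). Let $k_1,k_2,k_3$ be individuals of weight $1/4$ other than $i$ and $j$. If $v_j=0$, then $\{k_1,k_2,j\}$ is tied. If $v_j>0$, then all weights are positive, so $n=5$ and $v_i+v_j=1/4$. In that case $(\{k_1,i\},\{k_2,j\},\{k_3\})$ is a light partition. \qed

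\section{Proof of Proposition \ref{stable}}\label{app:stable}

Call three weight vectors \emph{$\varepsilon$-compatible} if they satisfy the definition of compatibility with $0$ replaced by $-\varepsilon$ in \eqref{compat}. Put $\omega=1/2-\rho/4$.

First consider $25$ individuals. There is $\varepsilon_0>0$ such that every $\varepsilon_0$-compatible triple with all entries at most $\omega$ satisfies
\begin{equation}\label{close}
|w^a(S)-w^b(S)|\leq\eta/4\quad\text{for all coalitions }S.
\end{equation}
Otherwise, take counterexamples with $\varepsilon_0\to0$. There are finitely many profiles and coalitions, so along a subsequence the violating coalition is fixed, and the vectors and the associated lotteries converge. The limit is a compatible triple with entries at most $\omega<1/2$ and $w^a\neq w^b$. This contradicts Lemma \ref{rigid}(2).

Let $\varepsilon=\min\{\varepsilon_0,\eta/2,\rho/5\}$, and let $\phi$ satisfy the hypotheses for arbitrary $n$ and $m$. By the minimax theorem, for each $a$ there is a weight vector $w^a$ with
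\begin{equation}\label{approx}
M^{w^a}_x(\phi(x),a)\geq-\varepsilon\quad\text{for all }x.
\end{equation}
Any three of these vectors are $\varepsilon$-compatible, by the argument following \eqref{compat}.

We claim that all their entries are at most $\omega$. If $w^a_i>\omega$, let $S$ consist of $i$ and the $\lceil\rho(n-1)\rceil$ heaviest other individuals under $w^a$. Then $|S|\leq\rho n+2$ and
\[
w^a(S)\geq\rho+(1-\rho)w^a_i>1/2+\rho/4.
\]
Whenever $S$ ranks $a$ first, \eqref{approx} gives $(1-\phi_a(x))\rho/2\leq\varepsilon$, so $\phi_a(x)\geq3/5$. Thus $S$ secures $a$, contrary to the hypothesis.

Now fix distinct $a,b,c$ and a coalition $S$, and put $u=w^a+w^b+w^c$. Start from the partition of $N$ into singletons. As long as two blocks both lie in $S$ or both lie in $N\setminus S$, and each has $u$-weight at most $1/8$, merge them. At the end, at most two blocks have $u$-weight at most $1/8$. Since $u(N)=3$, there are at most $25$ blocks. Each is a singleton or has $u$-weight at most $1/4$, so each has weight at most $\omega$ under all three vectors.

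Regard the blocks as individuals, adding individuals of weight zero if necessary. This restricts attention to profiles that are constant on blocks, so it preserves $\varepsilon$-compatibility. Hence \eqref{close} holds for $S$. Since $S$ was arbitrary, every margin under $w^b$ is within $\eta/2$ of the same margin under $w^a$. Fixing $b$ and taking $w=w^b$, we obtain from \eqref{approx} that $M^w_x(\phi(x),a)\geq-\varepsilon-\eta/2\geq-\eta$ for all $x$ and $a$. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Arrow, K. J. (1951). \emph{Social Choice and Individual Values}. Wiley (2nd ed., 1963).

Aziz, H., F. Brandl, and F. Brandt (2015). Universal Pareto dominance and welfare for plausible utility functions. \emph{Journal of Mathematical Economics} 60.

Azrieli, Y., and S. Kim (2014). Pareto efficiency and weighted majority rules. \emph{International Economic Review} 55.

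Barndorff-Nielsen, O. (1978). \emph{Information and Exponential Families in Statistical Theory}. Wiley.

Bartholdi, L., W. Hann-Caruthers, M. Josyula, O. Tamuz, and L. Yariv (2021). Equitable voting rules. \emph{Econometrica} 89.

Brandl, F., and F. Brandt (2020). Arrovian aggregation of convex preferences. \emph{Econometrica} 88.

Brandl, F., F. Brandt, and H. G. Seedig (2016). Consistent probabilistic social choice. \emph{Econometrica} 84.

Elias, P. (1972). The efficient construction of an unbiased random sequence. \emph{Annals of Mathematical Statistics} 43.

Fishburn, P. C. (1984). Probabilistic social choice based on simple voting comparisons. \emph{Review of Economic Studies} 51.

Fleurbaey, M. (2008). Weighted majority and democratic theory. Mimeo.

H\"aggstr\"om, O., G. Kalai, and E. Mossel (2006). A law of large numbers for weighted majority. \emph{Advances in Applied Mathematics} 37.

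Khalaf, H., S. L. Wang, D. Halpern, I. Shapira, F. du Pin Calmon, and A. D. Procaccia (2026). Robust AI evaluation through maximal lotteries. arXiv:2602.21297.

Kreweras, G. (1965). Aggregation of preference orderings. In \emph{Mathematics and Social Sciences I}. Mouton.

Laffond, G., J.-F. Laslier, and M. Le Breton (1997). A theorem on symmetric two-player zero-sum games. \emph{Journal of Economic Theory} 72.

Nakada, S., S. Nitzan, and T. Ui (2025). Robust voting under uncertainty. arXiv:2507.22655.

Nakada, S., and T. Yoshimura (2026). Peak-robust voting rules. arXiv:2606.25798.

Neeman, J. (2014). A law of large numbers for weighted plurality. \emph{Social Choice and Welfare} 42.

Rae, D. W. (1969). Decision-rules and individual values in constitutional choice. \emph{American Political Science Review} 63.

Schmitz, P. W., and T. Tr\"oger (2012). The (sub-)optimality of the majority rule. \emph{Games and Economic Behavior} 74.

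Taylor, M. (1969). Proof of a theorem on majority rule. \emph{Behavioral Science} 14.

von Neumann, J. (1951). Various techniques used in connection with random digits. \emph{National Bureau of Standards Applied Mathematics Series} 12.

Walsh, T. (2023). Mechanisms that play a game, not toss a coin. arXiv:2308.10413.

\endgroup

\end{document}
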